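\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\mathrm{N}_{K/\Q}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnotetext{#1}\endgroup}

\title{A short proof of the determinant bound for additively indecomposable quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tinkov\'a and Yatsyna bounded the norm of the determinant of an additively indecomposable quadratic form over a totally real number field. We prove their theorem, with the same constant, by one application of the Cauchy--Schwarz inequality. No change of basis is needed, and an example over $\Q(\sqrt{10})$ shows that the one used in the original proof does not always exist. The same inequality improves their general bound in terms of the discriminant.
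\end{abstract}

\section{Introduction}

\blfootnote{2020 Mathematics Subject Classification: 11E12, 11E25, 11H50}
Mordell \cite{M37} proved that a positive definite quadratic form over $\Z$ is a sum of two positive semi-definite ones as soon as its determinant is large in terms of the Hermite constant. Plesken \cite{Pl94} studied the forms with no such splitting, the \textit{additively indecomposable} ones, and showed that their dual lattices have minimum greater than $1$, apart from the trivial case of $x^2$ (see \cite[Corollary~II.5]{Pl94} and \cite[Lemma~4.1]{CO}). Baeza and Icaza \cite{BI} carried Mordell's theorem over to totally real number fields by means of Humbert reduction. More recently, Tinkov\'a and Yatsyna \cite{TY} gave the following refinement, on which they based their classification of additively indecomposable binary forms over several real quadratic fields.

\begin{theorem}[{\cite[Theorem~1.1]{TY}}]\label{thm:main}
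Let $K$ be a totally real number field. Suppose that $C>0$ has the property that every $\beta\in K^+$ with $\Nm(\beta)\geq C$ satisfies $\beta\succeq\alpha$ for some $\alpha\in\OK^+$. Then every totally positive definite $n$-ary quadratic form $Q$ over $\OK$ with
\[
\Nm(\det(Q))\geq\gamma_{K,n}^nC^n
\]
has an additive decomposition $Q=H+\alpha L^2$, in which $\alpha\in\OK^+$, $L$ is a non-zero $n$-ary linear form over $\OK$, and $H$ is a totally positive semi-definite $n$-ary quadratic form over $\OK$.
\end{theorem}

Here $\beta\succeq\alpha$ stands for an inequality in all real embeddings, the superscript $+$ marks the totally positive elements, and $\gamma_{K,n}$ is the generalised Hermite constant (see Section~\ref{sec:prelim}).

The only earlier proof that we know of is the one in \cite{TY}. It changes the basis so that the minimum of the adjoint form is attained at the $j$-th basis vector, computes $\det(Q-\alpha x_j^2)$ by a cofactor expansion, and concludes with Sylvester's criterion. We keep the idea of taking a short vector of the dual form, which belongs to the works above. The simplification is to use the entries of this vector directly as the coefficients of $L$. The three steps just listed are then replaced by the Cauchy--Schwarz inequality, and the whole proof takes a few lines.

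This also closes a gap. A vector can belong to a basis of $\OK^n$ only if it is \textit{unimodular}, that is, if its entries generate $\OK$. Minimal vectors are unimodular when the class number is $1$, as it is for the five fields of the classification in \cite{TY}, but not in general (cf.\ \cite{BI97}). In fact, we exhibit forms over $\Z[\sqrt{10}]$ of arbitrarily large determinant from which no $\alpha x_j^2$ can be split off in any basis.

As a by-product, we get the theorem of Baeza and Icaza with an explicit constant. We write $\Delta_K$ for the discriminant of $K$ and $\omega_n$ for the volume of the unit ball in $\R^n$.

\begin{theorem}\label{thm:disc}
Let $K$ be a totally real number field of degree $d$. Every totally positive definite $n$-ary quadratic form $Q$ over $\OK$ with
\[
\Nm(\det(Q))\geq 4^{dn}\omega_n^{-2d}\Delta_K^n
\]
can be written as $Q=H+L^2$, with $H$ and $L$ as in Theorem~\ref{thm:main}.
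\end{theorem}

This removes a factor $(\Delta_K+1)^n$ from the general bound in \cite[Corollary~3.5]{TY}. The case $n=1$ is essentially due to Kala and Yatsyna \cite[Theorem~5]{KY}, whose use of Minkowski's theorem we follow.

Section~\ref{sec:prelim} fixes the notation. Theorems~\ref{thm:main} and~\ref{thm:disc} are proved in Section~\ref{sec:proof}, and the example over $\Z[\sqrt{10}]$ is Proposition~\ref{prop:ten} in Section~\ref{sec:ten}.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a totally real number field with ring of integers $\OK$ and embeddings $\sigma_1,\ldots,\sigma_d\colon K\to\R$, so that $\Nm(\alpha)=\prod_i\sigma_i(\alpha)$. The notation $\beta\succeq\alpha$, or $\alpha\preceq\beta$, means that $\sigma_i(\beta)\geq\sigma_i(\alpha)$ for every $i$. The sets $K^+$ and $\OK^+$ consist of the elements of $K$ and $\OK$ that are positive under every $\sigma_i$.

Vectors are columns. An $n$-ary quadratic form over $K$ is written as $Q(x)=x^tMx$, where $M\in K^{n\times n}$ is its symmetric \textit{Gram matrix}, and $\det(Q)=\det(M)$. We call $Q$ and $M$ \textit{totally positive definite} if every $\sigma_i(M)$ is positive definite, and \textit{totally positive semi-definite} if $Q(x)\succeq0$ for every $x\in K^n$. The form is \textit{over $\OK$} if its coefficients as a polynomial lie in $\OK$, and \textit{classical} if the entries of $M$ do.

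\begin{defn}
The \textit{generalised Hermite constant} $\gamma_{K,n}$ is the least real number such that every totally positive definite $n$-ary form $F$ over $\OK$ satisfies
\begin{equation}\label{eq:hermite}
\Nm(F(v))\leq\gamma_{K,n}\Nm(\det(F))^{1/n}\quad\text{for some non-zero }v\in\OK^n.
\end{equation}
\end{defn}

Multiplying $F$ by a positive rational integer $m$ multiplies both sides of the inequality by $m^d$. Hence \eqref{eq:hermite} holds for all totally positive definite forms over $K$.

\section{Decomposition of quadratic forms with large determinant}\label{sec:proof}

We start with the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the Gram matrix of $Q$. Its inverse is totally positive definite, with determinant $\det(Q)^{-1}$. So by \eqref{eq:hermite} there is a non-zero $v\in\OK^n$ for which $\beta=(v^tM^{-1}v)^{-1}\in K^+$ satisfies
\[
\Nm(\beta)\geq\gamma_{K,n}^{-1}\Nm(\det(Q))^{1/n}\geq C.
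\]
Choose $\alpha\in\OK^+$ with $\alpha\preceq\beta$, and put $L(x)=v^tx$ and $w=M^{-1}v$. The Cauchy--Schwarz inequality for each of the inner products $\sigma_i(M)$ gives, for all $x\in K^n$,
\begin{equation}\label{eq:cs}
L(x)^2=(w^tMx)^2\preceq(w^tMw)(x^tMx)=(v^tM^{-1}v)\,Q(x).
\end{equation}
Thus $\alpha L(x)^2\preceq\beta L(x)^2\preceq Q(x)$, and the form $H=Q-\alpha L^2$, which has coefficients in $\OK$, is totally positive semi-definite.
\end{proof}

The form $\alpha L^2$ has Gram matrix $\alpha vv^t$, so both summands are classical whenever $Q$ is. If $n\geq2$, then $H\neq0$, because $L$ has a non-trivial zero and $Q$ has none.

\begin{remark}
For $n=1$, the theorem, here and in \cite{TY}, has to allow $H=0$, as is seen from $K=\Q$, $C=1$, $Q=x^2$. This is the only form for which $H=0$ is forced. Indeed, let $Q=ax^2$ satisfy the hypothesis, which reads $\Nm(a)\geq C$ since $\gamma_{K,1}=1$. If $K=\Q$ and $a\geq2$, take $\alpha=1$ and $L=x$. If $d\geq2$, the density of $K$ in $\R^d$ provides $\beta_k\in K^+$ tending to $a$ in every embedding, with $\Nm(\beta_k)>\Nm(a)$ and $\sigma_1(\beta_k)<\sigma_1(a)$. Pick $\alpha_k\in\OK^+$ with $\alpha_k\preceq\beta_k$. These integers have bounded conjugates, so some value $\alpha$ occurs infinitely often. Then $\alpha\preceq a$ and $\alpha\neq a$, and we take $L=x$ and $H=(a-\alpha)x^2$.
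\end{remark}

Inequality \eqref{eq:cs} is valid for every $v\in K^n$, so we may also look for $v$ by other means. We use Minkowski's convex body theorem: if $\Lambda\subset\R^r$ is a full lattice, then every compact convex set that is symmetric about the origin and has volume at least $2^r\operatorname{vol}(\R^r/\Lambda)$ contains a non-zero point of $\Lambda$ \cite[Chapter~III]{Ca}.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $M$ be the Gram matrix of $Q$. The embeddings of $K$ identify $\OK^n$ with a lattice of covolume $\Delta_K^{n/2}$ in $(\R^n)^d$. The product of the $d$ ellipsoids $\{y\in\R^n\mid y^t\sigma_i(M)^{-1}y\leq1\}$ has volume
\[
\omega_n^d\,\Nm(\det(Q))^{1/2}\geq2^{dn}\Delta_K^{n/2}.
\]
Hence there is a non-zero $v\in\OK^n$ with $v^tM^{-1}v\preceq1$. For $L(x)=v^tx$, the form $H=Q-L^2$ is totally positive semi-definite by \eqref{eq:cs}.
\end{proof}

\section{Binary quadratic forms over $\Q(\sqrt{10})$}\label{sec:ten}

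Finally, we show that in general $L$ cannot be turned into a variable by a change of basis. Nothing above depends on this section. Let $K=\Q(\sqrt{10})$, so that $\OK=\Z[\sqrt{10}]$. For a positive rational integer $m$, put
\begin{align*}
Q_m(x,y)&=\tfrac12(2x+\sqrt{10}\,y)^2+\tfrac m2(\sqrt{10}\,x+4y)^2\\
&=(2+5m)x^2+2(1+2m)\sqrt{10}\,xy+(5+8m)y^2.
\end{align*}
This form is classical and totally positive definite, and $\det(Q_m)=m$. It therefore satisfies the hypothesis of Theorem~\ref{thm:main} for all large $m$.

\begin{prop}\label{prop:ten}
Let $\alpha\in\OK^+$ and $a,b\in\OK$. If $Q_m-\alpha(ax+by)^2$ is totally positive semi-definite, then $(a,b)$ is not unimodular.
\end{prop}

\begin{proof}
The elements of the ideal $\mathfrak p=(2,\sqrt{10})$ are the numbers $2k+l\sqrt{10}$ with $k,l\in\Z$. Their norms $4k^2-10l^2$ are even and are squares modulo $5$, so they differ from $\pm2$. Thus
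\begin{equation}\label{eq:norm}
|\Nm(\xi)|\geq4\quad\text{for all non-zero }\xi\in\mathfrak p.
\end{equation}

Evaluating at $(x,y)=(4,-\sqrt{10})$, we get
\[
0\preceq\alpha(4a-\sqrt{10}\,b)^2\preceq Q_m(4,-\sqrt{10})=2.
\]
Taking norms gives $|\Nm(4a-\sqrt{10}\,b)|\leq2$, and so $4a=\sqrt{10}\,b$ by \eqref{eq:norm}.

Suppose that $ra+sb=1$ with $r,s\in\OK$. Then $\xi=\sqrt{10}\,r+4s\in\mathfrak p$ satisfies $\xi a=\sqrt{10}$ and $\xi b=4$. Hence $\xi\neq0$, and $\Nm(\xi)$ divides both $10$ and $16$. This contradicts \eqref{eq:norm}.
\end{proof}

The coordinates with respect to any basis of $\OK^2$ are linear forms with unimodular coefficient vectors. So, whatever the basis, $Q_m-\alpha x_j^2$ is never totally positive semi-definite, and the reduction to $L=x_j$ made in \cite{TY} is not possible for these forms.

\end{document}
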